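\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\mbinom#1#2{\ensuremath{\left(\kern-.3em\left(\genfrac{}{}{0pt}{}{#1}{#2}\right)\kern-.3em\right)}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\EN}{\mathsf{EN}}
\newcommand{\EE}{\mathsf{EE}}
\newcommand{\per}{\operatorname{per}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Higher Dimer Covers on Skew Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

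\begin{abstract}
A snake graph is a connected skew Young diagram with no $2\times2$ block of tiles. Musiker, Ovenhouse, Schiffler and Zhang counted the $m$-dimer covers of a snake graph by a product of $(m+1)$-by-$(m+1)$ matrices.

We extend their formula to all connected skew Young diagrams, and we prove that for every $m\ge2$ the extension is best possible in two senses. First, the sizes of our matrices are exactly minimal, even in comparison with nonlinear recurrences, because the numbers of covers with prescribed boundary degrees satisfy no polynomial relation. Second, counting the $m$-dimer covers of a skew Young diagram is $\#\mathsf P$-complete. For $m=1$, in contrast, there are Pl\"ucker relations and Kasteleyn's determinant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Perfect matchings of snake graphs describe the cluster variables of surface type \cite{msw}. They also describe continued fractions: by \cite{cs}, the numerator of $[a_1,\dots,a_n]$ counts the perfect matchings of a snake graph $\calG[a_1,\dots,a_n]$. Musiker, Ovenhouse, Schiffler and Zhang \cite{mosz} found the corresponding formula for the set $\Omega_m(\calG)$ of \emph{$m$-dimer covers}, the multisets of edges in which all vertices have degree $m$. Let $R$ be the $(m+1)$-by-$(m+1)$ upper triangular matrix of ones, let $L=R^\top$, and let $W$ be the anti-diagonal permutation matrix. Their main theorem \cite[Theorem 1.1]{mosz} says that
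\begin{equation}\label{eq:mosz}
\#\Omega_m(\calG[a_1,\dots,a_n])=\big(\Lambda^{(m)}(a_1)\cdots\Lambda^{(m)}(a_n)\big)_{1,1},
\qquad \Lambda^{(m)}(a)=R^aW .
\end{equation}
This formula has since been given a $q$-analogue \cite{bosz}, versions with edge weights and varying vertex degrees \cite{co}, and a trace version for band graphs \cite{kl}. The graphs in all these results are one tile thick.

Snake graphs are the connected skew Young diagrams, or \emph{skew shapes}, that avoid a $2\times 2$ block of tiles. When $m=1$ this restriction is not needed for an efficient count, since Kasteleyn's determinant \cite{kasteleyn} applies to every planar bipartite graph. One would like to know what becomes of \eqref{eq:mosz} without the restriction, how large the matrices must be, and whether something like Kasteleyn's determinant can replace them. We answer these three questions for every $m\ge 2$.

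Place the south-west vertex of a skew shape at the origin, and cut its vertex set into the diagonals $D_t=\{x+y=t\}$, $0\le t\le \ell$. Call a vertex even or odd according to the parity of $t$. Let $k_t=\#D_t$, and let $r_t$ be the number of even vertices minus the number of odd vertices in $D_0\cup\dots\cup D_{2\lfloor t/2\rfloor}$. Put
\[ d_m(k,r)=[q^{rm}]\,(1+q+\dots+q^m)^k .\]
In a snake graph $(k_t,r_t)=(2,1)$ for $0<t<\ell$, and $d_m(2,1)=m+1$.

\begin{theorem}\label{thm:A}
Let $\calG$ be a skew shape with equally many even and odd vertices. Then $\#\Omega_m(\calG)$ is the only entry of the product $M_1M_2\cdots M_\ell$, where $M_t$ is the matrix of size $d_m(k_{t-1},r_{t-1})\times d_m(k_t,r_t)$ given in Definition~\ref{def:steps}.
\end{theorem}

The other skew shapes have no $m$-dimer covers. For snake graphs of any odd thickness the product can again be written as $\Lambda(a_1)\cdots\Lambda(a_n)$ between two fixed vectors, and thickness one gives \eqref{eq:mosz}; see Corollary~\ref{cor:thick}.

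The partial product $M_1\cdots M_t$ is a row vector. It counts the covers of the \emph{initial piece} $D_0\cup\dots\cup D_t$ according to their degrees on $D_t$. Call $(k_t,r_t,t\bmod 2)$ the \emph{type} of the piece. For $m=1$ the $\binom kr$ entries of this vector are Pl\"ucker coordinates, so they depend on at most $r(k-r)+1$ parameters. Our second result is that no such saving is possible for larger $m$.

\begin{theorem}\label{thm:B}
Let $m\ge2$, $k\ge2$, $0\le r\le k$ and $\epsilon\in\{0,1\}$, and let $P$ range over the initial pieces of type $(k,r,\epsilon)$.
\begin{enumerate}
\item[(a)] No nonzero polynomial in $d_m(k,r)$ variables vanishes on the vectors $M_1\cdots M_t$ of all the pieces $P$.
\item[(b)] Suppose that each $P$ is assigned a point $x(P)\in\mathbb C^D$. Suppose that for every way $S$ of completing these pieces to skew shapes there is a rational function $F_S$ with $\#\Omega_m(PS)=F_S(x(P))$ for all $P$. Then $D\ge d_m(k,r)$.
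\end{enumerate}
\end{theorem}

Taking the $F_S$ to be linear shows that no matrix formula which reads the shape one diagonal at a time can use smaller matrices than Theorem~\ref{thm:A}. The third result applies to formulas of any kind.

\begin{theorem}\label{thm:C}
For each fixed $m\ge2$, computing the number of $m$-dimer covers of a skew shape is $\#\mathsf P$-complete.
\end{theorem}

Thus, unless $\mathsf{FP}=\#\mathsf P$, there is no efficiently computable analogue of Kasteleyn's determinant for $m\ge 2$, even on unweighted regions of the square lattice bounded by two monotone paths.

Theorem~\ref{thm:A} is an application of the transfer-matrix method; for rectangles, where $m$-dimer covers are known as magic labelings, see \cite{bhs}. Most of the work lies in Theorems~\ref{thm:B} and~\ref{thm:C}. A skew shape has no holes in which to place the gadgets of a usual hardness proof, and only its boundary can be varied. We use the fact that the matrix of a staircase, like $R^a$, depends polynomially on its length. This allows staircases of negative length, from which we build local operations at the boundary in Section~\ref{sec:products}. Sections~\ref{sec:indep} and~\ref{sec:hard} derive the two theorems from these operations.

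Several tools are borrowed. Reductions by interpolation go back to Valiant \cite{valiant2}, and reductions modulo many primes appear in \cite{valiant1,bw}. The hardness of exterior products of $2$-forms is due to Ivanov \cite{ivanov}, and is closely related to Gurvits's work on mixed discriminants \cite{gurvits}. Generating a Lie algebra from local operators is the standard way to prove universality of quantum gates \cite{lloyd}. The step from (a) to (b) in Theorem~\ref{thm:B} is a nonlinear form of the rank argument of \cite{nisan}.

\section{Recollections}

\subsection{Skew shapes and snake graphs}
Take two lattice paths with $\ell\ge2$ north and east steps that start at the origin, end at the same point, and do not otherwise meet. The \emph{skew shape} between them is the graph formed by the vertices and edges of the unit tiles they enclose. Its \emph{word} is $w_1\cdots w_\ell$, where $w_t\in\{\NN,\NE,\EN,\EE\}$ lists the $t$-th step of the upper path and then that of the lower path.

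The letter $\NE$ increases $k_t$ by one, $\EN$ decreases it by one, and the other two letters preserve it. A word belongs to a skew shape exactly when, starting from $k_0=1$, it gives $k_\ell=1$ and $k_t\ge2$ for $0<t<\ell$. An initial piece is given by a prefix $w_1\cdots w_t$ with $0<t<\ell$, and a completion is given by the remaining letters. We number the vertices of each diagonal from left to right.

Given positive integers $a_1,\dots,a_n$ with sum $d+1\ge2$, let $s_0,\dots,s_d$ consist of $a_1$ zeros, then $a_2$ ones, then $a_3$ zeros, and so on. This is the sign sequence of \cite{cs,mosz}. The snake graph $\calG[a_1,\dots,a_n]$ has the word $\NE\,w_2\cdots w_d\,\EN$, where
\begin{equation}\label{eq:signs}
w_{j+1}=\NN \ \text{ if $j+s_j$ is even},\qquad w_{j+1}=\EE\ \text{ if $j+s_j$ is odd}.
\end{equation}
For even $k\geq 2$, the \emph{thick snake graph} $\calG_k[a_1,\dots,a_n]$ has the word $(\NE)^{k-1}w_2\cdots w_d(\EN)^{k-1}$. It is obtained by enlarging every tile of the snake graph to a $(k-1)\times(k-1)$ block.

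\subsection{Counting complexity}
A skew shape is input as its word, and completeness refers to polynomial-time Turing reductions. We use the following result.

\begin{theorem}[\cite{valiant1}]\label{thm:valiant}
Computing the permanent of a square matrix with entries in $\{0,1\}$ is $\#\mathsf P$-complete.
\end{theorem}

\section{Matrix Formula for $m$-Dimer Covers on Skew Shapes}\label{sec:formula}

Let $V_k$ be the complex vector space whose basis is the set of \emph{states} $u=(u_1,\dots,u_k)\in\{0,\dots,m\}^k$. We think of $u_i$ as a number of particles at site $i$. The states with $rm$ particles span a subspace $V_{k,r}$ of dimension $d_m(k,r)$. Vectors are rows, so \emph{products of operators are applied from left to right}.

For $1\le i<k$, let $e_i$ move one particle from site $i$ to site $i+1$. It sends $u$ to zero if $u_i=0$ or $u_{i+1}=m$. Define
\[ R_i=(1-e_i)^{-1}=1+e_i+\dots+e_i^m,\qquad L_i=R_i^\top,\]
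\[ A=R_{k-1}\cdots R_2R_1,\qquad B=R_1R_2\cdots R_{k-1}.\]
The number $k$ of sites on which $A$ and $B$ act is always determined by the context. On $V_{2,1}$, with basis $(m,0),(m-1,1),\dots,(0,m)$, we have $A=B=R$.

For $c\in\{0,m\}$, let $\lambda_c,\rho_c\colon V_k\to V_{k+1}$ add a site with $c$ particles on the left and on the right, respectively. Their transposes delete the end site if it holds $c$ particles, and give zero otherwise. Finally, let $J$ reverse the order of the sites, and let $C$ replace each $u_i$ by $m-u_i$. Since $Je_iJ=e_{k-i}^\top$ and $Ce_iC=e_i^\top$, we have
\begin{equation}\label{eq:sym}
JAJ=A^\top,\qquad CAC=B^\top,\qquad CA^\top C=B .
\end{equation}

\begin{definition}\label{def:steps}
The operator $M_t\colon V_{k_{t-1}}\to V_{k_t}$ is read from the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
w_t&\NN&\EE&\NE&\EN\\ \hline
t-1\text{ even}&A&A^\top&\rho_0A=\lambda_0A^\top&A\lambda_0^\top=A^\top\rho_0^\top\\
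t-1\text{ odd}&B^\top&B&\rho_mB^\top=\lambda_mB&B^\top\lambda_m^\top=B\rho_m^\top
\end{array}
\]
We call these operators \emph{steps}. In Theorem~\ref{thm:A}, $M_t$ is restricted to a map $V_{k_{t-1},r_{t-1}}\to V_{k_t,r_t}$.
\end{definition}

The equalities in the table are verified in the next proof. A \emph{partial cover} up to $D_t$ is a multiset of edges on $D_0\cup\dots\cup D_t$ with degree $m$ at every vertex outside $D_t$, and degree $b_i\le m$ at the $i$-th vertex of $D_t$. Its state is $(b_i)_i$ if $t$ is odd, and $(m-b_i)_i$ if $t$ is even. Let $Z_t$ be the sum of the states of all partial covers. In particular
\[ Z_0=(m),\qquad Z_1=\sum_{j=0}^m\,(m-j,j).\]
We write $Z(P)$ for $Z_t$ when $P=w_1\cdots w_t$.

\begin{prop}\label{prop:transfer}
We have $Z_t=Z_{t-1}M_t$ for $1\le t\le \ell$.
\end{prop}

\begin{proof}
Suppose that $t-1$ is even and $w_t=\NN$. The $i$-th vertex of $D_{t-1}$ is joined by a north edge to the $i$-th vertex of $D_t$. If $i<k$, it is also joined by an east edge to the $(i+1)$-st. To extend a partial cover with state $u$, we take $j_i\le u_i$ copies of this east edge and $u_i-j_i$ copies of the north edge. With $j_0=j_k=0$, the new state has entries $u_i-j_i+j_{i-1}$, and these must be at most $m$. These are exactly the conditions under which the term $e_{k-1}^{j_{k-1}}\cdots e_1^{j_1}$ of $A$ is nonzero on $u$, and that term produces the new state. The case $w_t=\EE$ is the mirror image, and gives $JAJ=A^\top$.

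If $w_t=\NE$, add to $D_{t-1}$ a dummy vertex that needs no further edges. Adding it on the right reduces to the case $\NN$, and adding it on the left reduces to $\EE$. If $w_t=\EN$, add to $D_t$ a dummy vertex that must receive no edges. Adding it on the left reduces to $\NN$, and adding it on the right reduces to $\EE$. This proves the first row of the table, including its two equalities.

If $t-1$ is odd, both states are complemented. So the step is conjugated by $C$, and \eqref{eq:sym} gives the second row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The number of particles changes only when $t$ is even, and then by $m(k_t-k_{t-1})$. Hence $M_t$ maps $V_{k_{t-1},r_{t-1}}$ to $V_{k_t,r_t}$. By definition, $\#\Omega_m(\calG)$ is the coefficient in $Z_\ell$ of $(m)$ if $\ell$ is odd, and of $(0)$ if $\ell$ is even. When $\calG$ has equally many even and odd vertices, this state spans $V_{1,r_\ell}$. Now apply Proposition~\ref{prop:transfer}.
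\end{proof}

Each row of the table is closed under transposition. Transposing the product for an initial piece $P'$ therefore gives the product for a completion $P'^*$ that ends on an odd diagonal. Geometrically, $P'^*$ is the reflection of $P'$ in a line of slope $-1$. If $P$ and $P'$ end in diagonals of equal size and opposite parity, we obtain
\begin{equation}\label{eq:glue}
\#\Omega_m(PP'^*)=Z(P)\,Z(P')^\top .
\end{equation}

\begin{example}
The rectangle with two rows of three tiles has the word $\NE\,\NE\,\EE\,\EN\,\EN$. Let $m=2$, and order the basis of $V_{3,2}$ as $220,211,202,121,112,022$. Then
\[ Z_2=Z_1\lambda_2B=(1,2,3,1,2,1),\qquad Z_3=Z_2A^\top=(10,9,6,4,3,1).\]
By \eqref{eq:glue}, the rectangle has $Z_3Z_2^\top=57$ double dimer covers.
\end{example}

\begin{corollary}\label{cor:thick}
Let $k$ be even and $v=Z((\NE)^{k-1})$. On $V_{k,k/2}$ put $\Lambda_k^{(m)}(a)=(ACJ)^aJ$. Then
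\[ \#\Omega_m(\calG_k[a_1,\dots,a_n])=(vA^{-1})\,\Lambda_k^{(m)}(a_1)\cdots\Lambda_k^{(m)}(a_n)\,(CA^{-1}v^\top).\]
For $k=2$ this is \eqref{eq:mosz}.
\end{corollary}

\begin{proof}
The involution $\theta=CJ$ commutes with $J$, and $\theta A\theta=B$. For $0\le j\le d$ put
\[ X_j=\theta^jJ^{s_j}AJ^{s_j}\theta^j=\theta^j\,J^{s_j}(A\theta)J^{s_j}\,\theta^{j+1}.\]
By \eqref{eq:signs} and \eqref{eq:sym}, the steps for $w_2,\dots,w_d$ are $X_1,\dots,X_{d-1}$. Cancelling adjacent involutions gives
\[ X_0\cdots X_d=\Lambda_k^{(m)}(a_1)\cdots\Lambda_k^{(m)}(a_n)\,J^n\theta^{d+1}.\]
Reflection in the line $y=x$ shows that $vJ=v$. So the last $k-1$ letters contribute the column $v^\top$ if $d$ is even, and $Cv^\top=\theta v^\top$ if $d$ is odd. The number of covers is thus $vX_1\cdots X_{d-1}\theta^dv^\top$. The formula follows, because $X_0=A$, and because $s_d\equiv n-1 \pmod 2$ gives
\[ J^n\theta^{d+1}X_d^{-1}\theta^dv^\top=CA^{-1}v^\top .\]
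For $k=2$ we have $A=R$, $C=J=W$ and $v=(1,\dots,1)$, so both outer vectors are the first coordinate vector.
\end{proof}

\begin{remark}
Let $c=\min(r,k-r)\ge0$. Then $d_m(k,r)\le(m+1)^{k-1}$ and $d_m(k,r)\le k^{cm}$. So Theorem~\ref{thm:A} takes time polynomial in $m$ and $\ell$ on shapes that avoid a fixed square block. For fixed $m$, it also takes polynomial time on shapes of any thickness in which $c$ stays bounded.
\end{remark}

\section{Matrix Products and Their Inverses}\label{sec:products}

From now on, operators act on the whole spaces $V_k$ with $k\ge2$, and the source and target of an operator each carry a parity. Steps in the first row of the table go from even to odd, and steps in the second row go from odd to even.

A \emph{shape product} is a product of steps in which consecutive sizes and parities match. An \emph{extended product} may also use the inverses of $A,A^\top,B,B^\top$, each of which reverses the parities of the step it inverts. In both cases all intermediate spaces must have at least two sites. An operator from even to even is said to be \emph{at even parity}, and similarly for odd.

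Both classes are closed under transposition: if $X$ goes from parity $\epsilon$ to $\epsilon'$, then $X^\top$ goes from $1-\epsilon'$ to $1-\epsilon$. In particular, transposition exchanges operators at even parity with operators at odd parity.

\begin{lemma}\label{lem:inverse}
Let $X$ be an extended product with $h$ factors, each on at most $k$ sites. There is a matrix $X(s)$ of polynomials of degree at most $hmk^2$ such that $X(-1)=X$, and such that for every integer $s\ge0$ the matrix $X(s)$ is an explicit shape product with at most $(2s+1)h$ factors.
\end{lemma}

\begin{proof}
Put $T=AB$. Every term of $T-1$ strictly increases $\sum_i iu_i$, so $(T-1)^j=0$ for $j>mk^2$. Hence $T^s=\sum_j\binom sj(T-1)^j$ for all $s\in\mathbb Z$. Replace each factor $A^{-1}=BT^{-1}$ by $BT^s$, and each factor $B^{-1}=T^{-1}A$ by $T^sA$. Treat the inverses of $A^\top$ and $B^\top$ in the same way, using $A^\top B^\top$.
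\end{proof}

Let $\sigma=\rho_0R_k\colon V_k\to V_{k+1}$. This operator splits the last site:
\[ (\dots,x)\,\sigma=\sum_{y=0}^x\,(\dots,x-y,y).\]
For a function $g$ on $\{0,\dots,m\}$, let $\Delta[g]$ multiply each state $u\in V_k$ by $g(u_k)$. We write $\Delta_a$ in the case $g(x)=\mbinom ax=\binom{a+x-1}{x}$.

\begin{lemma}\label{lem:local}
The following operators are extended products, with a number of factors that does not depend on $k$.
\begin{enumerate}
\item[(a)] $\lambda_0,\lambda_m,\rho_0,\rho_m$ and their transposes, at either parity.
\item[(b)] $\sigma$, at even parity.
\item[(c)] $\Delta_a$ for each odd $a\ge1$, at either parity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Follow an $\NE$ step by a suitable inverse. This gives $\rho_0$ and $\lambda_0$ at even parity, and $\rho_m$ and $\lambda_m$ at odd parity. An empty first site or a full last site takes no part in moves to the right, so $\lambda_0$ and $\rho_m$ commute with $A$. Likewise $\rho_0$ and $\lambda_m$ commute with $A^\top$. Conjugating by $A$ or $A^\top$ therefore gives each of the four operators at the other parity. The transposes follow.

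(b) Using $\rho_0$ at odd parity, we get
\[ B^{-1}\rho_0B=\rho_0\,(R_1\cdots R_{k-1})^{-1}R_1\cdots R_k=\sigma .\]

(c) By (b), $\sigma^\top$ is an extended product at odd parity. It sends $(\dots,x,y)$ to $(\dots,x+y)$ if $x+y\le m$, and to zero otherwise. It commutes with $e_1,\dots,e_{k-1}$. For $e_{k-1}$ this holds because both orders give zero unless site $k-1$ is occupied and $x+y+1\le m$, in which case they agree. Hence
\[ A\sigma^\top A^{-1}=R_k\sigma^\top \]
is an extended product at even parity. When $x+y\le m$, it sends $(\dots,x,y)$ to $(x+1)\cdot(\dots,x+y)$. It follows that $\sigma\Delta_aR_k\sigma^\top$ multiplies a state with last entry $x$ by
\[ \sum_{y=0}^x\mbinom ay(x-y+1)=\mbinom{a+2}{x}.\]
So this operator is $\Delta_{a+2}$. Since $\Delta_1=1$, induction proves (c) at even parity, and transposition proves it at odd parity.
\end{proof}

\begin{lemma}\label{lem:mult}
There is an odd $a\ge1$, depending only on $m$, such that the numbers $\delta_x=\mbinom ax$, $1\le x\le m$, are multiplicatively independent.
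\end{lemma}

\begin{proof}
Take distinct odd primes $p_1,\dots,p_m>m$. By the Chinese remainder theorem there is an odd $a\ge 1$ with $p_i\mid a+i-1$ for all $i$. Then $p_i$ divides $\delta_x=a(a+1)\cdots(a+x-1)/x!$ exactly when $x\ge i$. The matrix of $p_i$-adic valuations of the $\delta_x$ is therefore triangular and nonsingular.
\end{proof}

We fix this value of $a$ in the next two sections.

\section{Algebraic Independence and the Size of the Matrices}\label{sec:indep}

In this section we prove Theorem~\ref{thm:B}. Call an operator a \emph{limit} if it lies in the Zariski closure of the shape products with the same source and target, parities included. Products and transposes of limits are limits. By Lemma~\ref{lem:inverse}, every extended product is a limit.

\begin{lemma}\label{lem:limits}
The operators $R_i^{\pm1}$ and $L_i^{\pm1}$, and all diagonal operators that depend on a single site, are limits from either parity to either parity.
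\end{lemma}

\begin{proof}
\emph{The last site.} By Lemma~\ref{lem:mult}, distinct monomials take distinct values at $(\delta_1,\dots,\delta_m)$. Vandermonde's determinant then shows that the points $(\delta_1^s,\dots,\delta_m^s)$, $s\ge0$, are Zariski dense in $\mathbb C^m$. Taking powers of $\Delta_a$, we see that $\Delta[g]$ is a limit at either parity whenever $g(0)=1$. Since $\rho_m\Delta[g]\rho_m^\top=g(m)\cdot 1$, all scalars are limits. Hence so is every $\Delta[g]$.

\emph{The last pair of sites.} For $\tau\ne0$ let $Q$ multiply $u$ by $\tau^{u_k}$. It commutes with $R_1,\dots,R_{k-2}$, and $Q^{-1}e_{k-1}Q=\tau e_{k-1}$. Therefore
\[ AQ^{-1}A^{-1}Q=R_{k-1}(1-\tau e_{k-1}).\]
Letting $\tau\to0$ shows that $R_{k-1}$ is a limit at even parity. So is its inverse, since $R_{k-1}^s$ is polynomial in $s$. By transposition, $L_{k-1}^{\pm1}$ is a limit at odd parity.

\emph{The other sites.} Let $X\otimes1$ denote $X$ with one idle site added on the right. We claim that if $X$ is a limit, then so is $X\otimes 1$. On $V_{k+1}$ we have
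\[ A\otimes1=R_k^{-1}A,\quad B\otimes1=BR_k^{-1},\quad A^\top\otimes1=A^\top L_k^{-1},\quad B^\top\otimes1=L_k^{-1}B^\top .\]
Here $R_k^{-1}$ occurs at even parity and $L_k^{-1}$ at odd parity, so these four operators are limits. Every step is a product of $A,B,\lambda_c$ and their transposes, and $\lambda_c\otimes1=\lambda_c$. So the claim holds for steps. It extends to all limits because $X\mapsto X\otimes1$ is linear and multiplicative.

Applying the claim repeatedly, we obtain all $R_i^{\pm1}$ at even parity, all $L_i^{\pm1}$ at odd parity, and the diagonal operators of every site $i\ge2$. Those of site $1$ are $\lambda_0Y\lambda_0^\top$, with $Y$ a diagonal operator of site $2$. Finally, $R_1^{-1}\cdots R_{k-1}^{-1}A$ and $BR_{k-1}^{-1}\cdots R_1^{-1}$ express the identity as a limit from even to odd and from odd to even. This removes all conditions on parity.
\end{proof}

The next lemma is where the hypothesis $m\ge2$ enters.

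\begin{lemma}\label{lem:lie}
Let $m\ge2$. Let $G\subseteq \mathrm{GL}(V_k)$ be the Zariski closure of the group generated by the invertible operators in Lemma~\ref{lem:limits}. Then the restriction of $G$ to $V_{k,r}$ is all of $\mathrm{GL}(V_{k,r})$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$. It contains the projection $\pi_i^x$ onto the states with $u_i=x$, for all $i$ and $x$. Let $I$ be an interval of sites, and let $u\ne u'$ be states on $I$ with the same number of particles. Let $E_I(u,u')$ replace $u$ by $u'$ on $I$, and send to zero the states that do not restrict to $u$. We show by induction on $\#I\ge2$ that all the $E_I(u,u')$ lie in $\mathfrak g$. For $I=[1,k]$ this gives $\mathfrak{sl}(V_{k,r})\subseteq\mathfrak g$. That suffices, since $G$ contains the nonzero scalars.

Any two states on $I$ with the same number of particles are connected by moves of one particle to a neighboring site. Taking commutators along a simple path of such moves, we may assume that $u$ and $u'$ differ by one move.

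Let $I=\{i,i+1\}$. The algebra $\mathfrak g$ contains $\log R_i=\sum_{j\ge1}e_i^j/j$ and its transpose. The operators $E_I((x,y),(x-j,y+j))$ that occur in this sum are simultaneous eigenvectors for the commuting maps $\operatorname{ad}\pi_i^z$ and $\operatorname{ad}\pi_{i+1}^z$, $0\le z\le m$. Their systems of eigenvalues are distinct. Hence each of them lies in $\mathfrak g$, and so does its transpose. Their commutators give
\[ h_{x,y}=\pi_i^x\pi_{i+1}^y-\pi_i^{x-1}\pi_{i+1}^{y+1}\in\mathfrak g\qquad(1\le x\le m,\ \ 0\le y\le m-1).\]

Now let $I=[i,j]$ with $j\ge i+2$. The move leaves one end of $I$ unchanged, and by mirror symmetry we may assume that this end is $i$. Let $U$ be the span of the states on $I'=[i+1,j]$ that have as many particles as $u$ has there. Then $\dim U\ge2$, and $\mathfrak{sl}(U)\subseteq\mathfrak g$ by induction. It is enough to show that $\pi_i^x\,\mathfrak{sl}(U)\subseteq\mathfrak g$ for every $x$. The set $\{Y\in\mathfrak{sl}(U):\pi_i^xY\in\mathfrak g\}$ is an ideal of a simple Lie algebra, so we need only one nonzero element of it.

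The states of $U$ are neither empty nor full, and $\#I'\ge2$. So there are states $v,v'$ of $U$ with first entries $c$ and $c-1$, for some $c$. Put $Y=E_{I'}(v,v')$. For $1\le x\le m$, a direct computation gives
\[ [h_{x,c},Y]=\pi_i^xY\ \text{ if } c<m,\qquad\quad [h_{x,m-2},Y]=\pi_i^{x-1}Y\ \text{ if } c=m .\]
The second formula uses $m\ge2$. In either case $\mathfrak g$ contains $m$ of the $m+1$ operators $\pi_i^0Y,\dots,\pi_i^mY$. It also contains their sum $Y$, so it contains all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(a) By Lemma~\ref{lem:local}(a), an extended product takes $Z_1$ to the nonzero vector
\[ Z_1\,\rho_m^{\,r}\rho_0^{\,k-r}\lambda_m^\top\lambda_0^\top=(m,\dots,m,0,\dots,0)\in V_{k,r}.\]
By Lemmas~\ref{lem:limits} and~\ref{lem:lie}, every nonzero $v\in V_{k,r}$ is then of the form $Z_1X$, where $X$ is a limit from odd parity to parity $\epsilon$. Thus $v$ lies in the closure of the vectors $Z(P)$ of types $(k,r',\epsilon)$, with $r'$ arbitrary. These vectors lie in the finitely many subspaces $V_{k,r'}$, any two of which meet only in $0$. So $v$ lies in the closure of those with $r'=r$.

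(b) Put $d=d_m(k,r)$. By (a), there are pieces $P_1,\dots,P_d$ of type $(k,r,1-\epsilon)$ whose vectors $Z(P_j)$ form a basis of $V_{k,r}$. By \eqref{eq:glue} and (a) again, the points
\[ \big(\#\Omega_m(PP_1^*),\dots,\#\Omega_m(PP_d^*)\big) \]
are Zariski dense in $\mathbb C^d$. They lie in the image of a rational map from $\mathbb C^D$, so $D\ge d$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:B}(a) fails for $m=1$. In that case $V_{k,r}=\bigwedge^r\mathbb C^k$, each $R_i$ is the exterior power of an elementary matrix, and every step preserves decomposable vectors. For $(k,r)=(4,2)$ the coefficients of $Z(P)$ satisfy
\[ z_{1010}z_{0101}=z_{1100}z_{0011}+z_{1001}z_{0110},\]
which is an instance of Kuo's condensation \cite{kuo}.
\end{remark}

\section{Permanents from Skew Shapes}\label{sec:hard}

In this section we prove Theorem~\ref{thm:C}. Fix $m\ge2$, and suppose that an oracle returns $\#\Omega_m(\calG)$ for any skew shape $\calG$. We first use it to evaluate a long staircase between two weighted sums of states. We then show that, modulo a prime, the staircase acts on widely spaced particles through an exterior power.

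\subsection{Weighted sums of states}
Let $q,\eta,\gamma$ be indeterminates. A \emph{weight operator} is an operator $\Delta[g]$ in which $g(x)=1$ for $x<c$ and $g(x)=\zeta$ for $x\ge c$, where $1\le c\le m$ and $\zeta\in\{q^{\pm1},\eta^{\pm1},\gamma^{\pm1}\}$. There are $6m$ such functions, say $g_1,\dots,g_{6m}$. A \emph{weighted product} is an extended product with weight operators inserted between its factors.

\begin{lemma}\label{lem:oracle}
Let $X$ be a weighted product with $h$ factors, from $V_2$ with odd parity to $V_2$ with even parity. With the oracle, the Laurent polynomial $Z_1XZ_1^\top$ can be computed in time polynomial in $h$.
\end{lemma}

\begin{proof}
For a shape product this is one call to the oracle, by \eqref{eq:glue}. For an extended product we interpolate the polynomial $Z_1X(s)Z_1^\top$ of Lemma~\ref{lem:inverse}, where $k\le h+2$, and we evaluate it at $s=-1$.

In general, replace each value $g_j(x)$ with $x\ge1$ by an indeterminate $y_{j,x}$. Then $Z_1XZ_1^\top$ becomes a polynomial $F$ of degree at most $h$ in each of $6m^2$ variables. The substitution $y_{j,x}=\delta_x^{s_j}$ replaces $\Delta[g_j]$ by $\Delta_a^{s_j}$, which is an extended product by Lemma~\ref{lem:local}(c). So we can evaluate $F$ at all these points with $0\le s_j<(h+1)^m$. The monomial with exponents $\alpha_{j,x}$ takes the value
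\[ \prod_j\Big(\prod_x\delta_x^{\alpha_{j,x}}\Big)^{s_j}.\]
By Lemma~\ref{lem:mult}, the linear system for the coefficients of $F$ is therefore a tensor product of nonsingular Vandermonde matrices. Since $m$ is fixed, its size and the bit lengths of its entries are polynomial in $h$. We solve it and substitute $y_{j,x}=g_j(x)$.
\end{proof}

Write $[x_1,\dots,x_N]$ for the state whose particles sit at the sites $x_1\le\dots\le x_N$. Let $N=mn$, and divide $[1,k]$ into consecutive nonempty intervals $I_1,\dots,I_n$. A \emph{block vector} is a vector
\[ \Psi=\sum_{\substack{x_1\le\dots\le x_N\\ x_i\in I_{\lceil i/m\rceil}}}\mu_1(x_1)\cdots\mu_N(x_N)\,[x_1,\dots,x_N],\]
in which the $\mu_i(x)$ are Laurent monomials in $q,\eta,\gamma$ with coefficient $1$. Recall that $T=AB$.

\begin{lemma}\label{lem:block}
Let $\Psi,\Psi'$ be block vectors on $k\ge2$ sites, with all exponents at most $h$ in absolute value, and let $s\ge0$. With the oracle, $\Psi(T-1)^sA\Psi'^\top$ can be computed in time polynomial in $k$, $h$ and $s$.
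\end{lemma}

\begin{proof}
We build a weighted product $Y$ at even parity that appends $\Psi$ to the right of any state. For each interval $I_j$ in turn, apply $\rho_m$ once and then $\sigma$ exactly $\#I_j-1$ times. This produces each placement of $m$ particles in $I_j$ once.

At the moment when $x\in I_j$ is the last site, it holds those particles of the $j$-th group that will end at $x$ or further right. So for $i=(j-1)m+c$ with $1\le c\le m$, we have $x_i\ge x$ exactly when this site holds at least $m+1-c$ particles. Using weight operators, multiply by $\mu_i(x)/\mu_i(x-1)$ in that event, omitting the denominator at the first site of $I_j$. These factors telescope to $\mu_i(x_i)$, as required.

Put $X=BY\lambda_m^\top\lambda_0^\top$. The coefficient of $(m,0)$ in $Z_1B$ is $1$, so $Z_1X=\Psi$. Construct $X'$ from $\Psi'$ in the same way. Both $X$ and $X'^\top$ go from odd to even, so Lemma~\ref{lem:oracle} computes
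\[ \Psi T^jA\Psi'^\top=Z_1\,\big(XT^jAX'^\top\big)\,Z_1^\top \]
for $0\le j\le s$. Expanding $(T-1)^s$ finishes the proof.
\end{proof}

\subsection{Reduction modulo a prime}
Let $K\ge N\ge 2$, let $p>NK$ be prime, and take $k=pK$ sites. Group the sites into $K$ consecutive \emph{cells} of $p$ sites each. For an increasing sequence $z=(z_1<\dots<z_N)$ in $[1,K]$, put
\[ \langle z\rangle=[pz_1-1,\ pz_2-2,\ \dots,\ pz_N-N].\]
The $i$-th particle of this state lies in cell $z_i$. Let $H=e_1+\dots+e_{k-1}$.

\begin{lemma}\label{lem:frob}
We have $\langle z\rangle H^p\equiv\sum_{z'}\langle z'\rangle\pmod p$. The sum is over the increasing sequences $z'$ in $[1,K]$ obtained by adding $1$ to one entry of $z$.
\end{lemma}

\begin{proof}
When a particle leaves a site, let it be the one with the largest index. Then $\langle z\rangle H^p$ is a sum over sequences of $p$ indices, recording which particle moves at each time. A sequence is allowed if at all times
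\begin{enumerate}
\item[(i)] no site holds more than $m$ particles,
\item[(ii)] the positions are weakly increasing, and
\item[(iii)] the last position is at most $k$.
\end{enumerate}
At the start, the distance between particles $i$ and $i+1$ is $p(z_{i+1}-z_i)-1\ge p-1$. Bringing three particles together takes at least $2(p-1)>p$ moves. Since $m\ge2$, condition (i) always holds. Condition (ii) fails only for a constant sequence $(i,\dots,i)$ with $z_{i+1}=z_i+1$. Condition (iii) depends only on the number of times that $N$ occurs.

Suppose that each index $i$ occurs $c_i$ times. If all $c_i<p$, the number of allowed sequences is either $0$ or $p!/(c_1!\cdots c_N!)$, and so it is divisible by $p$. The constant sequence $(i,\dots,i)$ adds $1$ to $z_i$. For $i<N$ it is allowed exactly when $z_i+1<z_{i+1}$. For $i=N$ it is allowed exactly when $p(z_N+1)-N\le pK$, which means $z_N<K$.
\end{proof}

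Let $\xi_1,\dots,\xi_K$ be the standard basis of $\mathbb F_p^K$, and let $S$ be the shift $\xi_j\mapsto\xi_{j+1}$, with $\xi_{K+1}=0$. Identify $\langle z\rangle$ with $\xi_{z_1}\wedge\dots\wedge\xi_{z_N}$. Lemma~\ref{lem:frob} says that $H^p$ acts on these states, modulo $p$, as the derivation $\widehat S$ that $S$ induces on $\bigwedge^N\mathbb F_p^K$. Moreover
\begin{equation}\label{eq:exp}
\sum_{d=0}^{NK}\frac{\widehat S^{\,d}}{d!}=\textstyle\bigwedge^N(\exp S).
\end{equation}
Indeed, this identity holds over $\mathbb Q$ because $\widehat S^{\,d}=0$ for $d>NK$, and its denominators are prime to $p$.

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The problem is in $\#\mathsf P$, since an $m$-dimer cover can be checked in polynomial time. Let $(c_{ij})$ be an $n\times n$ matrix with entries in $\{0,1\}$. By Theorem~\ref{thm:valiant}, it suffices to compute its permanent using the oracle. Put
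\[ N=mn,\qquad b=3n+m-2,\qquad \kappa=nb,\qquad K=(N+1)\kappa .\]
The $n$ smallest primes greater than $NK$ are bounded by a polynomial in $n$, by Chebyshev's estimate, and their product exceeds $n!$. By the Chinese remainder theorem it is enough to find $\per(c_{ij})$ modulo each such prime $p$.

\medskip\noindent\emph{The input form.}
Divide the first $\kappa$ cells into $n$ consecutive blocks of $b$ cells. Let $\xi_{j,1},\dots,\xi_{j,b}$ be the basis vectors of the $j$-th block, and put
\[ \omega_j=\sum_{1\le x<y\le3n}\xi_{j,x}\wedge\xi_{j,y},\qquad
\omega=\bigwedge_{j=1}^n\big(\omega_j\wedge\xi_{j,3n+1}\wedge\dots\wedge\xi_{j,b}\big).\]
Denote the standard basis of $\mathbb F_p^N$ by $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n,\nu_1,\dots,\nu_{n(m-2)}$. Define a linear map $\Phi$ from the span of $\xi_1,\dots,\xi_\kappa$ to $\mathbb F_p^N$ by
\[ \xi_{j,3i-2}\mapsto c_{ij}\alpha_i,\qquad \xi_{j,3i-1}\mapsto\beta_i,\qquad \xi_{j,3i}\mapsto-c_{ij}\alpha_i-\beta_i\qquad(1\le i,j\le n),\]
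and by sending the remaining vectors, in order, to $\nu_1,\nu_2,\dots$. The three images in each triple add up to zero. So the terms of $\omega_j$ that involve two different triples cancel, and $\omega_j$ is sent to $\sum_ic_{ij}\,\alpha_i\wedge\beta_i$. The $2$-forms $\alpha_i\wedge\beta_i$ are central and have square zero. Identifying $\bigwedge^N\mathbb F_p^N$ with $\mathbb F_p$, we conclude that
\begin{equation}\label{eq:per}
\textstyle(\bigwedge^N\Phi)(\omega)=\per(c_{ij}).
\end{equation}

\medskip\noindent\emph{The output weights.}
For $1\le i\le N$ let $O_i$ be the interval of cells $[i\kappa+1,(i+1)\kappa]$. The square matrix with entries $1/(y-z)!$, for $1\le z\le\kappa$ and $y\in O_i$, is nonsingular modulo $p$. To see this, multiply column $y$ by $(y-1)!$. Row $z$ becomes a monic polynomial in $y$ of degree $z-1$, so the determinant becomes a Vandermonde determinant, which is nonzero because $K<p$. We can therefore solve for functions $\varphi_i\colon[1,K]\to\mathbb F_p$, supported on $O_i$, such that
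\[ \sum_{y\in O_i}\frac{\varphi_i(y)}{(y-z)!}=\text{the $i$-th coordinate of }\Phi(\xi_z)\qquad(1\le z\le\kappa).\]
In other words, $\Phi$ is $\exp S$ followed by the linear map $\varphi\colon\xi_y\mapsto(\varphi_1(y),\dots,\varphi_N(y))$. The intervals $O_i$ are disjoint and in increasing order, so
\begin{equation}\label{eq:slater}
\textstyle(\bigwedge^N\varphi)\langle z'\rangle=\det\big(\varphi_i(z'_j)\big)=\varphi_1(z'_1)\cdots\varphi_N(z'_N).
\end{equation}

\medskip\noindent\emph{Two block vectors.}
For $\Psi$, the interval $I_j$ consists of the sites of the $j$-th block, with the last interval extended up to site $k$. The first two particles of the $j$-th group are permitted in the first $3n$ cells of that block. For $c\ge3$, its $c$-th particle is permitted only in cell number $3n+c-2$ of the block. Put $\mu_i(pz-i)=q^{-z}$ if particle $i$ is permitted in cell $z$, and put $\mu_i(x)=\eta$ at all other sites.

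For $\Psi'$, the interval $I_j$ consists of the sites of $O_{(j-1)m+1},\dots,O_{jm}$, with the first interval extended down to site $1$. Fix a primitive root $\gamma_0$ modulo $p$. Put $\mu_i(pz-i)=q^z\gamma^{f}$ if $\varphi_i(z)=\gamma_0^{f}$ with $0\le f<p-1$, and put $\mu_i(x)=\eta$ at all other sites.

Both vectors are polynomial in $\eta$ and $\gamma$, so we may specialize to $\eta=0$ and $\gamma=\gamma_0$. The inequality $pz_i-i\le pz_{i+1}-(i+1)$ is equivalent to $z_i<z_{i+1}$. Write $|z|=\sum_iz_i$, and let $\omega(z)\in\{0,1\}$ be the coefficient of $\langle z\rangle$ in $\omega$. After the specialization,
\[ \Psi=\sum_z\omega(z)\,q^{-|z|}\langle z\rangle,\qquad
\Psi'\equiv\sum_{z'}\varphi_1(z_1')\cdots\varphi_N(z_N')\,q^{|z'|}\langle z'\rangle\pmod p .\]

\medskip\noindent\emph{The computation.}
Using Lemma~\ref{lem:block} and then specializing, we compute in polynomial time the integers
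\[ F_d=[q^d]\ \Psi\,(T-1)^{pd}A\,\Psi'^\top\qquad(0\le d\le NK).\]
Only pairs with $|z'|-|z|=d$ contribute to $F_d$. For such a pair, any sequence of moves from $\langle z\rangle$ to $\langle z'\rangle$ has exactly $pd$ moves. As polynomials in the $e_i$, we have $T-1=2H+\cdots$ and $A=1+\cdots$, where the dots denote terms of higher degree. So the relevant entry of $(T-1)^{pd}A$ equals that of $2^{pd}H^{pd}$. By Lemma~\ref{lem:frob}, it is congruent to that of $2^d\widehat S^{\,d}$. Equations \eqref{eq:exp}, \eqref{eq:slater} and \eqref{eq:per} now give, in $\mathbb F_p$,
\[ \sum_{d=0}^{NK}\frac{F_d}{2^d\,d!}
={\textstyle(\bigwedge^N\varphi)\big((\bigwedge^N\exp S)(\omega)\big)}
={\textstyle(\bigwedge^N\Phi)(\omega)}=\per(c_{ij}).\qedhere\]
\end{proof}

\begin{remark}
The reduction needs $m\ge2$ because the two particles of $\omega_j$ must come from a single application of $\rho_m$. With one particle in each block, $\omega$ would be a product of $1$-forms, and \eqref{eq:per} would be a determinant.
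\end{remark}

\begin{remark}
In \cite{mosz}, the $m$-dimer covers of a snake graph are matched with the reverse plane partitions, with parts at most $m$, of a dual snake graph. Such reverse plane partitions are counted by a determinant on every skew shape \cite{kreweras}. By Theorem~\ref{thm:C}, for $m\ge2$ this duality has no polynomial-time extension to all skew shapes that admit a cover, unless $\mathsf{FP}=\#\mathsf P$.
\end{remark}

\section{Future Directions and Open Questions}

The proof of Lemma~\ref{lem:local} changes the number of sites, so the shapes in our reduction have varying thickness. It does not apply to the products in Corollary~\ref{cor:thick}.

\begin{question}
For fixed $m\ge2$, is it $\#\mathsf P$-hard to count the $m$-dimer covers of $\calG_k[a_1,\dots,a_n]$ when $k$ is part of the input?
\end{question}

We also use long staircases on both boundary paths at once, and these do not occur in a straight shape.

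\begin{question}
Does Theorem~\ref{thm:C} remain true for ordinary Young diagrams?
\end{question}

\begin{thebibliography}{99}

\bibitem{bhs} M. Beck, C. Haase, and S. V. Sam, \emph{Grid graphs, Gorenstein polytopes, and domino stackings}, Graphs and Combinatorics \textbf{25} (2009), 409--426.

\bibitem{bw} G. Brightwell and P. Winkler, \emph{Counting linear extensions}, Order \textbf{8} (1991), 225--242.

\bibitem{bosz} A. Burcroff, N. Ovenhouse, R. Schiffler, and S. W. Zhang, \emph{Higher $q$-continued fractions}, European Journal of Combinatorics \textbf{131} (2026), 104244.

\bibitem{cs} \.I. \c{C}anak\c{c}\i{} and R. Schiffler, \emph{Cluster algebras and continued fractions}, Compositio Mathematica \textbf{154} (2018), 565--593.

\bibitem{co} A. Claussen and N. Ovenhouse, \emph{Mixed dimer models for Euler and Catalan numbers}, arXiv:2503.11936 (2025).

\bibitem{gurvits} L. Gurvits, \emph{On the complexity of mixed discriminants and related problems}, Mathematical Foundations of Computer Science 2005, Lecture Notes in Computer Science, vol. 3618, Springer, 2005, 447--458.

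\bibitem{ivanov} D. A. Ivanov, \emph{Computational complexity of exterior products and multi-particle amplitudes of non-interacting fermions in entangled states}, arXiv:1603.02724 (2016).

\bibitem{kl} W. Kang and Y. Lei, \emph{Higher $q$-continued fractions and dimers on band graphs}, arXiv:2606.21923 (2026).

\bibitem{kasteleyn} P. W. Kasteleyn, \emph{Graph theory and crystal physics}, Graph Theory and Theoretical Physics, Academic Press, 1967, 43--110.

\bibitem{kreweras} G. Kreweras, \emph{Sur une classe de probl\`emes de d\'enombrement li\'es au treillis des partitions des entiers}, Cahiers du B.U.R.O. \textbf{6} (1965).

\bibitem{kuo} E. H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoretical Computer Science \textbf{319} (2004), 29--57.

\bibitem{lloyd} S. Lloyd, \emph{Almost any quantum logic gate is universal}, Physical Review Letters \textbf{75} (1995), 346--349.

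\bibitem{mosz} G. Musiker, N. Ovenhouse, R. Schiffler, and S. W. Zhang, \emph{Higher dimer covers on snake graphs}, arXiv:2306.14389 (2023).

\bibitem{msw} G. Musiker, R. Schiffler, and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Advances in Mathematics \textbf{227} (2011), 2241--2308.

\bibitem{nisan} N. Nisan, \emph{Lower bounds for non-commutative computation}, Proceedings of the 23rd ACM Symposium on Theory of Computing, 1991, 410--418.

\bibitem{valiant1} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoretical Computer Science \textbf{8} (1979), 189--201.

\bibitem{valiant2} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM Journal on Computing \textbf{8} (1979), 410--421.

\end{thebibliography}
\end{document}
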